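\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ged}{\delta_{\mathsf{edit}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Graph Edit Distance and VC Dimension:\\Tight Bounds for Additive Approximation}
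\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the edit distance of two $n$-vertex graphs within $\eps n^2$ in time $2^{O(d^2/\eps^2)}n^{O(1)}$, provided that one of them has VC dimension at most $d$. The previous bound, due to Dahan, Grohe, Neuen and Novotn\'y, was $n^{O(d/\eps^2)}$ and needed the assumption for both graphs.

Under Gap-ETH, the exponent $d^2/\eps^2$ is optimal up to a constant factor. So is the exponent of the $n^{O(\log n/\eps^2)}$-time algorithm of Arora, Frieze and Kaplan for arbitrary graphs.

If both graphs have fixed VC dimension $d\ge2$ and $n=\Omega(\eps^{-2})$, we lower the exponent to $\widetilde O(\eps^{-2d/(d+1)})$. This extends to graphs whose shatter function is bounded by a polynomial of degree $d$, and for these it is optimal up to logarithmic factors under Gap-ETH.
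\end{abstract}

\section{Introduction}

Let $G,H$ be graphs on $n$ vertices. The \emph{cost} of a bijection $\phi\colon V(G)\to V(H)$ is the number of vertex pairs whose adjacency it fails to preserve, and the \emph{graph edit distance} $\ged(G,H)$ is the least cost of a bijection. This quantity is NP-hard to compute on trees \cite{GRW} and NP-hard to approximate within any constant factor \cite{AKKV}. We study the additive version, $\eps$-GED, which asks for a bijection $\phi$ with
\[\cost(\phi)\le\ged(G,H)+\eps n^2 .\]
Arora, Frieze and Kaplan \cite{AFK} solved $\eps$-GED in time $n^{O(\eps^{-2}\log n)}$. Recently, Dahan, Grohe, Neuen and Novotn\'y \cite[Theorem~1.1]{DGNN} obtained the bound $n^{O(\eps^{-2}d)}$ when the neighbourhood set systems of both graphs have VC dimension at most $d$.

Our first result removes $d$ and $\eps$ from the exponent of $n$, and it places no restriction on the second graph.

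\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $0<\eps\le1$ and $n$-vertex graphs $G,H$ such that $G$ has VC dimension at most $d$, where $d\ge1$, solves $\eps$-GED in time $2^{O(d^2/\eps^2)}\,n^{O(1)}$.
\end{theorem}

The VC dimension never exceeds $\log n$, so both earlier bounds follow. For fixed $\eps$, the running time stays polynomial up to $d=O(\sqrt{\log n})$, where previously $d$ had to be constant. In particular, the robust isomorphism problem $\eps$-GI of \cite{DGNN}, which is to tell $\ged(G,H)=0$ from $\ged(G,H)\ge\eps n^2$, can be solved in polynomial time in this range. For fixed $d$, the dependence on $\eps$ equals that of Mathieu and Schudy \cite{MS} for dense Max-Cut.

Our second result is that neither $d^2$ nor $\eps^{-2}$ can be improved. We assume the randomised Gap Exponential Time Hypothesis (Gap-ETH), stated in Section~\ref{sec:prelim}. The resulting lower bounds also hold for randomised algorithms.

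\begin{theorem}\label{thm:lower}
Assume Gap-ETH. There are constants $c,\eps_0,d_0>0$ with the following properties.
\begin{enumerate}
\item For every fixed $\eps\le\eps_0$, no algorithm solves $\eps$-GED in time $O(n^{c\eps^{-2}\log n})$. Neither does any algorithm solve it in time $2^{cd^2/\eps^2}n^{O(1)}$, where $d$ bounds the VC dimension of both graphs.
\item For every fixed $d\ge d_0$, no algorithm that is given $\eps,G,H$, with $G$ of VC dimension at most $d$, solves $\eps$-GED in time $2^{cd^2/\eps^2}n^{O(1)}$.
\end{enumerate}
\end{theorem}

Thus the algorithm of \cite{AFK} is optimal on general graphs, up to the constant in the exponent. We know of no earlier superpolynomial time lower bound for $\eps$-GED with fixed $\eps$. The closest results concern free games, for which Aaronson, Impagliazzo and Moshkovitz \cite{AIM} proved a quasipolynomial lower bound under ETH and Golowich \cite{Gol} sharpened the exponent to $(\eps^{-2}\log n)^{1-o(1)}$. In a free game the payoffs are arbitrary, whereas here they must arise from two adjacency matrices. For edit distance itself, Pikhurko and Verbitsky \cite{PV} showed that the Weisfeiler--Leman algorithm needs dimension $\Omega(\log n)$ to solve $\eps$-GI.

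In the second part of Theorem~\ref{thm:lower}, the graph $H$ is unrestricted. This is necessary: if both graphs have small VC dimension, then the exponent $\eps^{-2}$ can be beaten. Call a graph \emph{$(\kappa,d)$-bounded} if its neighbourhoods cut out at most $\kappa|U|^d$ subsets of every nonempty vertex set $U$. Graphs of VC dimension at most $d$ are $(2,d)$-bounded by the Sauer--Shelah lemma \cite{Sauer}.

\begin{theorem}\label{thm:fine}
Fix $\kappa$ and an integer $d\ge2$. There is a deterministic algorithm that, given $0<\eps\le\frac12$ and two $(\kappa,d)$-bounded graphs on $n\ge1600\,\eps^{-2}$ vertices, solves $\eps$-GED in time
\[2^{O\left(\eps^{-2d/(d+1)}\log^5(1/\eps)\right)}\,n^{O(1)}.\]
\end{theorem}

The power $2d/(d+1)$ is the right one for every $d\ge 2$.

\begin{theorem}\label{thm:fine-lower}
Assume Gap-ETH. There is a constant $k_0$ such that for every integer $d\ge2$ there are $\kappa,c>0$ for which no algorithm solves $\eps$-GED in time $2^{c\eps^{-2d/(d+1)}}n^{O(1)}$ on pairs of $(\kappa,d)$-bounded graphs. This holds even if $n\ge\eps^{-3}$ and both graphs have VC dimension at most $d+k_0$.
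\end{theorem}

Dahan et al.\ derive their bound from an algorithm for quadratic assignment problems (QAPs) of bounded VC dimension. That route cannot lead to Theorem~\ref{thm:main}: we show in Section~\ref{sec:qap} that approximating such QAPs is W[1]-hard with parameter $1/\eps$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $[a\pm b]=[a-b,a+b]$. The logarithm $\log$ is binary, and $\ip{\cdot}{\cdot}$ is the entrywise inner product.

\paragraph{Graphs.}
Graphs are simple and undirected. Two vertices are \emph{twins} if they have the same open neighbourhood. For vertex-coloured graphs with the same colour class sizes, $\ged$ is the minimum cost of a colour-preserving bijection.

\paragraph{Assignments.}
Identify both vertex sets with $[n]$, and let $A,B$ be the adjacency matrices of $G,H$. For $n\times n$ matrices $X,Y$ put
\[F_X\coloneqq\tfrac1n AXB,\qquad Q(X,Y)\coloneqq\tfrac1n\ip{X}{F_Y},\qquad Q(X)\coloneqq Q(X,X).\]
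The bilinear form $Q$ is symmetric, and it takes values in $[0,1]$ on doubly stochastic matrices. Let $P_\phi$ be the permutation matrix with ones at the positions $(v,\phi(v))$, and let $F_\phi\coloneqq F_{P_\phi}$. Then
\begin{equation}\label{eq:cost}
\cost(\phi)=|E(G)|+|E(H)|-n^2Q(P_\phi).
\end{equation}
We measure errors in the norm
\begin{equation}\label{eq:norm}
\begin{split}
\|F\|&\coloneqq\max_\phi\frac1n\sum_v|F(v,\phi(v))|\\
&=\min\Big\{\frac1n\sum_v a_v+\frac1n\sum_{v'}b_{v'}\ \Big|\ |F(v,v')|\le a_v+b_{v'}\text{ for all }v,v'\Big\}.
\end{split}
\end{equation}
The equality is linear programming duality for the assignment problem. By Birkhoff's theorem, $|\ip XF|\le n\|F\|$ for every doubly stochastic $X$.

\paragraph{Gap-ETH.}
This hypothesis \cite{Dinur16,MR} states that for some $c,\gamma>0$, no bounded-error randomised algorithm with running time $O(2^{cm})$ distinguishes satisfiable 3-CNF formulas with $m$ clauses from those in which every assignment violates at least $\gamma m$ clauses.

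We use a standard variant. An \emph{NAE formula} has $\pm1$-valued variables. Each clause is a triple $(\ell_1,\ell_2,\ell_3)$ of literals $\pm x$ on distinct variables, and it is satisfied unless the three literals are equal. We associate with the clause the vector
\begin{equation}\label{eq:nae}
\tfrac12(\ell_1-\ell_2,\ \ell_2-\ell_3,\ \ell_3-\ell_1)\in\{0,\pm1\}^3 .
\end{equation}
It has exactly two nonzero entries if the clause is satisfied, and none otherwise.

\begin{lemma}\label{lem:nae}
Under Gap-ETH there are $c_0,\gamma>0$ and $\Delta\in\mathbb N$ such that no randomised $O(2^{c_0m})$-time algorithm solves the following problem. Given an NAE formula with $m$ clauses in which each variable occurs at most $\Delta$ times, decide whether it is satisfiable (a \emph{yes-instance}) or every assignment violates at least $\gamma m$ clauses (a \emph{no-instance}).
\end{lemma}
\begin{proof}
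Replace $\ell_1\vee\ell_2\vee\ell_3$ by $(\ell_1,\ell_2,y)$ and $(-y,\ell_3,f)$, where $y$ is fresh and $f$ is a global variable. By symmetry we may assume that $f$ is false. Then $y$ can be chosen to satisfy both new clauses exactly if the old clause is satisfied. Next, give every occurrence its own variable, and link the copies of each variable by equations along a bounded-degree expander, as in \cite{PY}. Express $x=x'$ by $(x,-x',y)$ and $(x,-x',-y)$ with $y$ fresh. Each step preserves satisfiability and changes the size and the gap by constant factors.
\end{proof}

From now on, $c_0,\gamma,\Delta$ are treated as absolute constants.

\section{VC Dimension}\label{sec:vc}

This section recalls two tools from discrepancy theory and derives the sampling bound behind Theorem~\ref{thm:fine}.

\paragraph{Basics.}
Let $\mathcal S$ be a set system on $V$. Its \emph{traces} on $U\subseteq V$ are the sets $S\cap U$ with $S\in\mathcal S$. The set $U$ is \emph{shattered} if all its subsets are traces, and the \emph{VC dimension} is the largest size of a shattered set. The system is \emph{$(\kappa,d)$-bounded} if it has at most $\kappa|U|^d$ traces on each $U\neq\emptyset$. It is \emph{$r$-separated} if any two members differ in more than $r$ points. A nonempty $U\subseteq V$ is an \emph{$\eta$-approximation} if $|S\cap U|/|U|\in[\,|S|/|V|\pm\eta\,]$ for all $S\in\mathcal S$.

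\begin{lemma}[Packing lemma, {\cite{Haussler}, \cite[Section 5.3]{Mat99}}]\label{lem:packing}
Let $0<\delta\le1$, and let $\mathcal S$ be a $\delta N$-separated system on $N$ points. If $\mathcal S$ has VC dimension at most $d$, then $|\mathcal S|\le e(d+1)(2e/\delta)^d$. If $\mathcal S$ is $(\kappa,d)$-bounded with $d>1$, then $|\mathcal S|=O_{\kappa,d}(\delta^{-d})$.
\end{lemma}

For $\chi\colon V\to\{0,\pm1\}$ we write $\chi(S)=\sum_{v\in S}\chi(v)$.

\begin{lemma}[Partial colouring lemma, {\cite{Beck}, \cite[Section 4.5]{Mat99}}]\label{lem:beck}
Let $\mathcal F,\mathcal M$ be set systems on $N$ points such that $\prod_{S\in\mathcal F}(|S|+1)\le2^{(N-1)/5}$ and all sets in $\mathcal M$ have size at most $r$. Then some $\{0,\pm1\}$-valued $\chi$ is nonzero on at least $N/10$ points and satisfies $\chi(S)=0$ for $S\in\mathcal F$ and $|\chi(S)|\le\sqrt{2r\ln(4|\mathcal M|)}$ for $S\in\mathcal M$.
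\end{lemma}

\paragraph{Graphs.}
We write $\VC(G)$ for the VC dimension of $\{N_G(v)\mid v\in V(G)\}$. A graph with $K$ twin classes has $\VC(G)\le\log K$. Diameters of vertex sets refer to the pseudometric
\[\rho(v,w)\coloneqq|N_G(v)\mathbin\triangle N_G(w)|/n.\]
The next lemma is a simple form of the regularity lemma for bounded VC dimension \cite{AFN,LS}.

\begin{lemma}\label{lem:partition}
Given $G$ and $0<\delta\le1$, one can compute in polynomial time a partition $\mathcal P$ of $V(G)$ into parts of diameter at most $\delta$, and a $0$-$1$ matrix that is constant on each product of two parts and differs from $A$ in at most $2\delta n^2$ entries. If $\VC(G)\le d$, then $|\mathcal P|\le(C/\delta)^d$ for an absolute constant $C$. If $G$ is $(\kappa,d)$-bounded with $d>1$, then $|\mathcal P|=O_{\kappa,d}(\delta^{-d})$.
\end{lemma}
\begin{proof}
Choose a maximal set of vertices at pairwise distance more than $\delta/2$, and assign each vertex to a nearest chosen one. Lemma~\ref{lem:packing} bounds the number of parts. On each product of two parts take the majority value of $A$.

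Let $v,w$ be independent uniform vertices, and let $\tilde v,\tilde w$ be uniform in their respective parts. Changing one argument at a time gives $\Pr[A(v,w)\ne A(\tilde v,\tilde w)]\le2\delta$. Conditioned on a product of density $x$, this probability is $2x(1-x)$. This is at least $\min\{x,1-x\}$, the error of the majority value.
\end{proof}

\paragraph{Intersections.}
Matou\v sek, Welzl and Wernisch \cite{MWW} showed that a $(\kappa,d)$-bounded system has $\eta$-approximations of size $\widetilde O(\eta^{-2d/(d+1)})$. We need this for intersections of sets from two such systems, although these may have about $|U|^{2d}$ traces. The same phenomenon was found by Matou\v sek \cite{Mat00} for products of semialgebraic families, also by means of a two-level decomposition and partial colouring.

\begin{lemma}\label{lem:intersections}
Fix $\kappa$ and $d\ge2$. Let $\mathcal S,\mathcal T$ be $(\kappa,d)$-bounded systems on $V$ and let $0<\eta\le\frac12$. Then $\{S\cap T\mid S\in\mathcal S,\,T\in\mathcal T\}$ has an $\eta$-approximation of size $O(\eta^{-2d/(d+1)}\log^4(1/\eta))$.
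\end{lemma}
\begin{proof}
Add $V$ to both systems, which increases $\kappa$ by at most one.

\begin{claim}
Every $U\subseteq V$ of size $N\ge2$ has a colouring $\chi\colon U\to\{\pm1\}$ with $|\chi(S\cap T\cap U)|=O(N^{1/2-1/(2d)}\log^2N)$ for all $S\in\mathcal S$ and $T\in\mathcal T$.
\end{claim}
\begin{claimproof}
We may assume that $N$ is large. It suffices to colour $N/10$ points with this bound, since repeating on the uncoloured points gives a geometric series. Replace both systems by their traces on $U$. For a small constant $c>0$, let $J$ be the largest integer with $2^{Jd}\le cN/\log^2N$, and put $r\coloneqq2^{-J}N=O(N^{1-1/d}\log N)$.

For $0\le j\le J$ choose a maximal $2^{-j}N$-separated family $\mathcal S_j\subseteq\mathcal S$. For each member of $\mathcal S$ fix a nearest member of $\mathcal S_J$, and for each member of $\mathcal S_j$ with $j\ge1$ fix a nearest member of $\mathcal S_{j-1}$. This gives every $S\in\mathcal S$ a chain $S_J,\dots,S_0$. Call $S_0$ a \emph{piece of level $0$}, and call $S_j\setminus S_{j-1}$ and $S_{j-1}\setminus S_j$ \emph{pieces of level $j$}. The indicator of $S$ is a signed sum of the indicators of $2J+1$ pieces and of the two sets $S\setminus S_J$ and $S_J\setminus S$, which have size at most $r$. By Lemma~\ref{lem:packing} there are $O(2^{jd})$ pieces of level $j$. Each has size at most $2^{J-j+1}r$.

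For each piece $Z$ of level $j$, choose a maximal $r$-separated family of traces of $\mathcal T$ on $Z$. Lemma~\ref{lem:packing}, applied with ground set $Z$, shows that it has $O(2^{(J-j)d})$ members. The union $\mathcal F$ of all these families therefore has size $O((J+1)2^{Jd})=O(cN/\log N)$. For small $c$ it meets the hypothesis of Lemma~\ref{lem:beck}.

Each $Z\cap T$ arises from a member of $\mathcal F$ by adding one set and removing another, both of size at most $r$. Hence each $S\cap T$ is a signed sum of members of $\mathcal F$ and of $O(\log N)$ sets of size at most $r$. Let $\mathcal M$ consist of all these small sets, so that $|\mathcal M|=N^{O(1)}$. Lemma~\ref{lem:beck} gives $|\chi(S\cap T)|=O(\log N\sqrt{r\log N})$, as required.
\end{claimproof}

Let $U'$ be the smaller colour class. The claim applies to $S=T=V$ as well. So passing from $U$ to $U'$ changes the density of each $S\cap T$ by $O(N^{-(d+1)/(2d)}\log^2N)$. Start with $V$ and repeat this step until at most $m$ points remain. The size at least halves each time, so the total change is $O(m^{-(d+1)/(2d)}\log^2m)$. This is at most $\eta$ for some $m$ of the stated order.
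\end{proof}

\section{Approximation with bounded VC dimension}\label{sec:upper}

As in \cite{AFK,DGNN}, we guess an approximation to $F_\phi$ for an optimal $\phi$, solve a linear program and round its solution. Those papers approximate every entry of $F_\phi$. We only ask for an approximation in the weaker norm \eqref{eq:norm}, which needs far fewer guesses.

\begin{definition}
A set $\mathcal L$ of matrices is an \emph{$\eta$-cover} if for every bijection $\phi$ there is an $F\in\mathcal L$ with $\|F-F_\phi\|\le\eta$.
\end{definition}

All our covers consist of rational matrices of polynomial bit size.

\subsection{From Covers to Bijections}

We need a rounding procedure that remains accurate when $n$ is smaller than $\eps^{-2}$. View the support of a doubly stochastic matrix as a bipartite graph between $V(G)$ and $V(H)$. Call the matrix \emph{$\delta$-local} if each connected component meets $V(G)$ in a set of diameter at most $\delta$.

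\begin{lemma}\label{lem:rounding}
Given $0<\delta\le1$ and a $\delta$-local doubly stochastic matrix $X$, one can compute in deterministic polynomial time a bijection $\phi$ with $Q(P_\phi)\ge Q(X)-10\sqrt{\delta/n}-3/n$.
\end{lemma}

The proof refines the rounding procedure of \cite{AFK} and is given in Appendix~\ref{app:rounding}.

\begin{lemma}\label{lem:lp}
Let $n\ge12/\eps$ and $\delta\coloneqq\min\{1,\eps^2n/1600\}$. Given an $(\eps/4)$-cover $\mathcal L$ and a partition $\mathcal P$ of $V(G)$ into parts of diameter at most $\delta$, one can solve $\eps$-GED in time $|\mathcal L|\cdot|\mathcal P|^n\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
For each $F\in\mathcal L$ and each map $g\colon V(H)\to\mathcal P$, maximise $\ip XF$ over the doubly stochastic matrices $X$ with
\[\|F_X-F\|\le\eps/4\qquad\text{and}\qquad X(v,v')=0\text{ whenever }v\notin g(v').\]
By the second expression in \eqref{eq:norm}, this is a linear program of polynomial size. Its solutions are $\delta$-local. Whenever it is feasible, round an optimal solution by Lemma~\ref{lem:rounding}. Output the best bijection found.

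Let $\phi^*$ be optimal. For some $F$ and $g$ the matrix $P_{\phi^*}$ is feasible, and then the optimal solution $X$ satisfies
\[Q(X)\ge\tfrac1n\ip XF-\tfrac\eps4\ge\tfrac1n\ip{P_{\phi^*}}F-\tfrac\eps4\ge Q(P_{\phi^*})-\tfrac\eps2 .\]
Rounding loses at most $\eps/4+\eps/4$, and \eqref{eq:cost} completes the proof.
\end{proof}

\subsection{One Graph of Bounded VC Dimension}

The basic idea is to sample vertices of $H$ and to guess only the parts of $G$ that contain their preimages. Doing this with a single partition would cost logarithmic factors in the exponent. We avoid them by chaining, in the manner of entropy bounds for convex hulls \cite{BP}. That is, we write $A$ as a sum of increasingly fine but increasingly sparse matrices, and take a separate sample for each summand. The following lemma handles one summand.

Fix a prime $p\in[n,2n]$ and regard $V(H)$ as a subset of $\mathbb F_p$. A \emph{seed} is a pair $\omega\in\mathbb F_p^2$.

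\begin{lemma}\label{lem:sample}
Let $0<\eta\le\delta\le1$ and $K\ge\max\{2,1/\delta\}$. Let $D\in\{0,\pm1\}^{n\times n}$ have at most $K$ distinct rows, at most $K$ distinct columns and at most $\delta n^2$ nonzero entries. For every seed $\omega$ one can enumerate a list $\mathcal L_\omega$ of $2^{O(\delta\eta^{-2}\log^2K)}$ matrices such that, for every bijection $\phi$ and uniformly random $\omega$,
\[\E_\omega\min_{F\in\mathcal L_\omega}\big\|F-\tfrac1nDP_\phi B\big\|\le6\eta .\]
The time per matrix is polynomial in $n$, $1/\eta$ and $\log K$.
\end{lemma}
\begin{proof}
Put $M\coloneqq\min\{p,\lceil K/\eta^2\rceil\}$ and $m\coloneqq\lceil\delta\eta^{-2}\ln(2K)\rceil$. If $M<p$, let $x_i\coloneqq\omega_1+i\omega_2$ for $i\in[M]$; these elements are uniform and pairwise independent. If $M=p$, let $x_1,\dots,x_M$ enumerate $\mathbb F_p$. Let $b_x$ be column $x$ of $B$, with $b_x=0$ for $x\notin V(H)$.

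For each multiset of $m$ pairs $(c,i)$, where $c$ is zero or a column of $D$ and $i\in[M]$, put the matrix $\frac p{nm}\sum_{(c,i)}c\,b_{x_i}^{\top}$ into $\mathcal L_\omega$. Since $M/m\le2K/\delta\le2K^2$, the number of multisets is at most
\[\binom{(K+1)M+m}{m}\le\Big(e+\frac{e(K+1)M}m\Big)^m=K^{O(m)} ,\]
which is the stated size.

Now fix $\phi$. Let $c_x$ be column $\phi^{-1}(x)$ of $D$, with $c_x=0$ for $x\notin V(H)$. Let $E_0$, $E_1$ and $E_2$ be the averages of $c_xb_x^\top$ over, respectively, all of $\mathbb F_p$, the sequence $x_1,\dots,x_M$, and $m$ independent uniform draws from this sequence. Then $\frac1nDP_\phi B=\frac pnE_0$ and $\frac pnE_2\in\mathcal L_\omega$. So it suffices to show $\E\|E_2-E_0\|\le3\eta$. Note that equal rows of $D$ give equal rows in each of $E_0,E_1,E_2$.

Each entry of $E_1-E_0$ has second moment at most $\eta^2/K$. Summing over the at most $K$ distinct rows gives $\E\max_v|(E_1-E_0)(v,v')|\le\eta$ for every $v'$. Hence $\E\|E_1-E_0\|\le\eta$.

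For the second step, put $r_v\coloneqq\frac1M\sum_i|c_{x_i}(v)|$, so that $\E\frac1n\sum_vr_v\le\delta$. Condition on $\omega$ and let $\lambda\coloneqq\eta/\delta\le1$. The entry $E_2(v,v')$ is an average of $m$ independent variables in $[-1,1]$ with mean $E_1(v,v')$ and second moment at most $r_v$. From $e^y\le1+y+y^2$ for $|y|\le1$ we get
\[\E\exp\big(\pm\lambda m\,(E_2-E_1)(v,v')\big)\le\exp(\lambda^2mr_v).\]
Therefore $g_{v'}\coloneqq\max_v\big(|(E_2-E_1)(v,v')|-\lambda r_v\big)$ satisfies $\E\exp(\lambda mg_{v'})\le2K$. By Jensen's inequality, $\E g_{v'}\le\ln(2K)/(\lambda m)\le\eta$. Finally, $|(E_2-E_1)(v,v')|\le\lambda r_v+g_{v'}$. Using \eqref{eq:norm} and averaging over $\omega$, we obtain $\E\|E_2-E_1\|\le\lambda\delta+\eta=2\eta$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $\VC(G)\le d$, where $d\ge1$, and $0<\eta\le1$, then an $\eta$-cover can be computed in time $2^{O(d^2/\eta^2)}n^{O(1)}$.
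\end{lemma}
\begin{proof}
Let $J\coloneqq\lceil\log(1/\eta)\rceil$. For $0\le j\le J$, apply Lemma~\ref{lem:partition} with diameter $2^{-j}/6$. We obtain a partition $\mathcal P_j$ and a matrix $A_j$ that differs from $A$ in at most $2^{-j}n^2/3$ entries. Set $A_{-1}\coloneqq0$, $\mathcal P_{-1}\coloneqq\{V(G)\}$ and $D_j\coloneqq A_j-A_{j-1}$. Lemma~\ref{lem:sample} applies to $D_j$ with
\[\delta_j=2^{-j},\qquad \eta_j=\frac{\eta}{20(j+1)^2},\qquad K_j=\max\big\{2^{j+1},|\mathcal P_j||\mathcal P_{j-1}|\big\}=2^{O(d(j+1))},\]
and yields lists $\mathcal L^j_\omega$. Let $\mathcal L$ consist of all sums $F^0+\dots+F^J$ with $F^j\in\mathcal L^j_\omega$, where the same seed $\omega$ is used for all $j$. There are at most $4n^2$ seeds, and for each of them the logarithm of the number of sums is
\[O\Big(\sum_j\delta_j\eta_j^{-2}\log^2K_j\Big)=O\Big(\frac{d^2}{\eta^2}\sum_{j\ge0}2^{-j}(j+1)^6\Big)=O(d^2/\eta^2).\]

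Fix $\phi$. By linearity of expectation, some $F\in\mathcal L$ satisfies $\|F-\frac1nA_JP_\phi B\|\le\sum_j6\eta_j\le\eta/2$. Moreover, each entry in row $v$ of $\frac1n(A-A_J)P_\phi B$ is bounded in absolute value by the fraction of nonzero entries in row $v$ of $A-A_J$. So this matrix has norm at most $2^{-J}/3\le\eta/3$, and $\|F-F_\phi\|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<12/\eps$, try all $n!=2^{O(1/\eps^2)}$ bijections. Otherwise apply Lemma~\ref{lem:lp} to the $(\eps/4)$-cover from Lemma~\ref{lem:cover}. If $\delta=1$, use the partition with one part. If $\delta<1$, then $n=1600\,\delta/\eps^2$, and the partition from Lemma~\ref{lem:partition} satisfies
\[\log\big(|\mathcal P|^n\big)\le1600\,d\,\eps^{-2}\,\delta\log(C/\delta)=O(d/\eps^2).\qedhere\]
\end{proof}

\subsection{Two Graphs of Bounded VC Dimension}

When both graphs are restricted, we can afford to enumerate the sample on both sides. It then no longer needs to be random, and we may use Lemma~\ref{lem:intersections}.

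\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Let $\eta\coloneqq\eps/12$, and let $m_0$ be the size bound of Lemma~\ref{lem:intersections}. Partition each graph into $O(\eta^{-d})$ parts of diameter at most $\eta$, and choose a representative of each part. Let $\mathcal L$ consist of the matrices
\[F(v,v')=\frac1m\sum_{i=1}^mA(v,w_i)B(v',w'_i),\]
where $m\le m_0$ and all $w_i,w_i'$ are representatives. Then $\log|\mathcal L|=O(m_0\log(1/\eta))$.

Fix $\phi$. We have $F_\phi(v,v')=|N_G(v)\cap\phi^{-1}(N_H(v'))|/n$. By Lemma~\ref{lem:intersections} there is a set $U$ of size at most $m_0$ such that $\frac1{|U|}\sum_{w\in U}A(v,w)B(v',\phi(w))$ is within $\eta$ of $F_\phi(v,v')$ for all $v,v'$. Replace each $w$ in the first factor by its representative $\tilde w$. This changes the entries of row $v$ by at most $a_v\coloneqq\frac1{|U|}\sum_{w\in U}|A(v,w)-A(v,\tilde w)|$, and the $a_v$ have average at most $\eta$. The same holds for the second factor and the columns. By \eqref{eq:norm}, $\mathcal L$ is a $3\eta$-cover. Now apply Lemma~\ref{lem:lp}, where $\delta=1$ and $|\mathcal P|=1$.
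\end{proof}

\section{Lower Bounds}\label{sec:lower}

By \eqref{eq:nae}, the number of satisfied clauses of an NAE formula is proportional to the squared length of a vector that depends linearly on the assignment. Our two main reductions measure such lengths by random projections, and they let the bijection choose both the assignment and the signs of the projections.

\subsection{Random Projections and Colours}

\begin{lemma}\label{lem:projection}
For every $\eta\in(0,1)$ there is an integer $C$ such that the following holds. Let $0<p\le\frac12$, $pM\ge C$ and $R=CM$. Let $\xi^1,\dots,\xi^R\in\{0,1\}^M$ have independent entries of mean $p$. With probability at least $1-e^{-M}$, every $z\in\{0,\pm1\}^M$ satisfies
\[\frac1R\sum_{r=1}^R|\ip{\xi^r-p\mathbf1}{z}|\in\sqrt{\frac{2p(1-p)}\pi}\cdot\Big[\|z\|_2\pm\eta\sqrt M\Big].\]
\end{lemma}
\begin{proof}
Fix $z\ne0$. Then $Z\coloneqq\ip{\xi^1-p\mathbf1}z$ is a sum of independent centred variables $Z_i\in[-1,1]$ with total variance $\sigma^2=p(1-p)\|z\|_2^2\le pM$. By the $L^1$ Berry--Esseen theorem \cite[Chapter~3]{CGS}, the expectations of a $1$-Lipschitz function of $Z$ and of $N(0,\sigma^2)$ differ by $O(\sum_i\E|Z_i|^3/\sigma^2)=O(1)$. Thus $\E|Z|=\sqrt{2/\pi}\,\sigma\pm O(1)$, and for large $C$ the error is at most $\eta\sqrt{pM}/4$.

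The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives $\E\exp(|Z|/\sqrt{pM})\le2e$. By Bernstein's inequality for subexponential variables \cite[Section~2.8]{Ver}, the average of $R$ independent copies of $|Z|$ deviates from its mean by more than $\eta\sqrt{pM}/4$ with probability at most $2e^{-\Omega(\eta^2R)}$. A union bound over the $3^M$ vectors completes the proof.
\end{proof}

It is convenient to construct coloured graphs. The next lemma removes the colours at the price of a constant factor in the order, however many colours there are. It rests on the fact that random graphs are far from having automorphisms; compare the robustly self-ordered graphs of \cite{GW}.

\begin{lemma}\label{lem:colours}
There is a randomised polynomial-time algorithm that turns $n$-vertex graphs $G,H$ with $q$ colours and the same colour class sizes into uncoloured graphs $G^+,H^+$ such that $\ged(G^+,H^+)=\ged(G,H)$ with probability at least $0.99$. It adds $O(n)$ vertices, which form $O(q)$ classes of twins, and it does not change the edges between old vertices. The new neighbours of an old vertex depend only on its colour.
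\end{lemma}
\begin{proof}
Let $k\coloneqq C_1q$ for a large constant $C_1$. Let $W$ be the adjacency matrix of a uniformly random graph on the disjoint union of $[k]$ and the set of old colours. For an absolute constant $\beta>0$, the following hold with probability at least $0.99$.
\begin{enumerate}
\item[(i)] Any two rows of $W$ differ in at least $k/4$ of the columns in $[k]$.
\item[(ii)] If $\sigma,\tau$ are permutations of $[k]$ and $\sigma$ moves at least $k/40$ points, then $W(i,j)\ne W(\sigma i,\tau j)$ for at least $\beta k^2$ pairs $(i,j)\in[k]^2$.
\end{enumerate}
Property (i) follows from the Chernoff bound. For (ii), consider the at least $k(k-3)/40$ pairs with $\sigma i\ne i$ and $j\notin\{i,\sigma i,\tau^{-1}\sigma i\}$. Each compares two distinct random bits, and each bit is in at most four comparisons. So a seventh of the comparisons can be chosen to involve disjoint bits. Hence (ii) fails for given $\sigma,\tau$ with probability $e^{-\Omega(k^2)}$, which allows a union bound over all $(k!)^2$ choices.

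Let $h\coloneqq\lceil C_2n/k\rceil$ for a large constant $C_2$. Add to both graphs a set $Y$ of $y=kh$ vertices, $h$ of each new colour $i\in[k]$. For pairs with an end in $Y$, let $W$ determine adjacency from the colours. A colour-preserving bijection has mismatches only between old vertices. So it suffices to show that some optimal bijection $G^+\to H^+$ preserves colours. Let $\phi$ be a bijection that changes the colour of exactly $b$ vertices, which we call bad.

Suppose $b\le y/8$. By (i), each bad vertex has at least $y/4-b\ge n$ mismatches with vertices of $Y$ that are not bad. Reassign the images of the bad vertices so that all colours are preserved. Afterwards at most $bn$ mismatches involve these vertices, so the cost has not increased.

Suppose $b>y/8$. Changing at most $n$ values of $\phi|_Y$ gives a permutation $\phi'$ of $Y$ with at least $y/8-2n\ge y/10$ bad vertices. The matrix counting the vertices that $\phi'$ sends from colour $i$ to colour $j$ has all row and column sums equal to $h$. It is therefore the sum of the matrices of $h$ permutations $\sigma_1,\dots,\sigma_h$ of $[k]$, and at least $h/20$ of these move at least $k/40$ points. By (ii), the number of ordered pairs mismatched by $\phi'$ is
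\[\sum_{r,r'\in[h]}\big|\{(i,j)\mid W(i,j)\neq W(\sigma_ri,\sigma_{r'}j)\}\big|\ge\beta y^2/20 .\]
Hence $\cost(\phi)\ge\beta y^2/40-ny>n^2$, and $\phi$ is not optimal.
\end{proof}

\subsection{Optimality of the Exponent \texorpdfstring{$d^2/\eps^2$}{d\^{}2/eps\^{}2}}

Both parts of Theorem~\ref{thm:lower} come from a single reduction with two free parameters, $t\approx d$ and $s\approx\eps^{-2}$. We encode $t$ variables at a time by a translation of the cube $\{\pm1\}^t$. This device goes back to Cai, F\"urer and Immerman \cite{CFI}, and Pikhurko and Verbitsky \cite{PV} use a dense version of it that is close to ours.

\begin{lemma}\label{lem:reduction}
There are constants $s_0,t_0,c_1>0$ and a randomised algorithm with the following properties. It receives integers $s\ge s_0$, $t\ge t_0$ and a formula as in Lemma~\ref{lem:nae} with $st^2/8\le m\le st^2/2$. In time $(2^ts)^{O(1)}$ it outputs a number $\theta$ and graphs $G,H$ on $n=O(2^ts^2t)$ vertices with $\VC(G)\le2t$. With probability at least $0.9$, we have $\ged(G,H)\le\theta$ for a yes-instance and $\ged(G,H)>\theta+c_1n^2/\sqrt s$ for a no-instance.
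\end{lemma}
\begin{proof}
We first organise the clauses. Split them greedily into $3\Delta$ classes of pairwise variable-disjoint clauses, and cut the classes into sets of size at most $st$. At most $m/(st)+3\Delta\le t$ sets are needed. Add clauses on fresh variables to obtain exactly $t$ \emph{layers}, each consisting of $st$ variable-disjoint clauses. In a no-instance, every assignment still violates a fraction $\gamma/8$ of the clauses. Divide each layer $a\in[t]$ into $t$ \emph{cells} $(a,b)$, $b\in[t]$, of $s$ clauses each.

The \emph{pattern} of a variable is the nonempty set of cells in which it occurs. There are at most $(t^2+1)^\Delta$ patterns. Two variables \emph{conflict} if they occur in a common layer. A \emph{block} is a set of variables without conflicts, and its \emph{type} is the set of their patterns.

\begin{claim}
The variables can be partitioned in polynomial time into a set $I$ of at most $3\Delta st$ blocks, among which only $t^{O(1)}$ types occur.
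\end{claim}
\begin{claimproof}
Repeatedly remove an inclusion-maximal block of the remaining variables. Whenever possible, use a block of the same type as the previous one. Such a block is again maximal, because conflicts depend only on patterns. The type changes only when a pattern has been used up, which bounds the number of types. Each variable conflicts with fewer than $3\Delta st$ others, and it loses one of them in every round that it survives. This bounds the number of blocks.
\end{claimproof}

Let the \emph{address} of a variable be the first layer in which it occurs. Addresses within a block are distinct. Thus vectors $x_i\in\{\pm1\}^t$ for $i\in I$ specify an assignment $x$, and all assignments arise in this way. If block $i$ has a variable that occurs in layer $a$, say in the cell $(a,b)$, let $\alpha(i,a)$ be its address and let $\beta(i,a)\coloneqq b$. Otherwise put $\alpha(i,a)=\beta(i,a)=1$. Both values depend only on $a$ and the type of $i$.

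Let $z_{ab}(x)\in\{0,\pm1\}^{3s}$ be the concatenation of the vectors \eqref{eq:nae} of the clauses in the cell $(a,b)$. Apply Lemma~\ref{lem:projection} with $p=\frac12$, $M=3s$ and a constant $\eta$ that is small compared with $\gamma$. Put $\zeta^r\coloneqq2\xi^r-\mathbf1$ for $r\in[R]$, where $R=\Theta(s)$, and let
\[\Lambda\coloneqq\max_x\sum_{a,b\in[t]}\sum_{r\in[R]}|\ip{\zeta^r}{z_{ab}(x)}| .\]
For a satisfying assignment, all $\|z_{ab}(x)\|_2$ equal $\sqrt{2s}$. In a no-instance their average is at most $\sqrt{2s(1-\gamma/8)}$, by concavity. So if the conclusion of Lemma~\ref{lem:projection} holds, then
\begin{equation}\label{eq:gap}
\frac{\Lambda}{Rt^2\sqrt{2s/\pi}}\quad\text{is}\quad
\begin{cases}
\text{at least }\sqrt2-\sqrt3\,\eta&\text{for a yes-instance,}\\
\text{at most }\sqrt{2-\gamma/4}+\sqrt3\,\eta&\text{for a no-instance.}
\end{cases}
\end{equation}

As a function of $x$, the sum $\sum_b\ip{\zeta^r}{z_{ab}(x)}$ is a linear form in the variables of layer $a$, with coefficients in $\{0,\pm1\}$. Let $S(i,a,r)$ be the coefficient of the variable from block $i$, or $0$ if there is no such variable. Then, for all $y\in\{\pm1\}^t$,
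\begin{equation}\label{eq:bilinear}
\sum_{i\in I}S(i,a,r)\,(x_i)_{\alpha(i,a)}\,y_{\beta(i,a)}=\sum_{b\in[t]}y_b\ip{\zeta^r}{z_{ab}(x)} .
\end{equation}

We now define coloured graphs $G,H$ on a common vertex set. The \emph{nodes} are the blocks $i\in I$ and the pairs $(a,r)\in[t]\times[R]$. Over each node lie $h\coloneqq2^ts$ vertices, and each vector in $\{\pm1\}^t$ is carried by $s$ of them. A vertex over $i$ is coloured by the type of $i$, and a vertex over $(a,r)$ is coloured by $a$. The order is $n=\Theta(hst)$. Consider a vertex over $i$ carrying $u$ and a vertex over $(a,r)$ carrying $w$, and abbreviate $\alpha=\alpha(i,a)$, $\beta=\beta(i,a)$ and $S=S(i,a,r)$.
\begin{itemize}
\item In $G$ they are adjacent if and only if $u_\alpha w_\beta=1$.
\item If $S\ne0$, they are adjacent in $H$ if and only if $Su_\alpha w_\beta=1$. If $S=0$, an independent fair coin decides.
\end{itemize}
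There are no other edges.

\begin{claim}
With probability at least $0.99$, $\ged(G,H)\in\big[\frac{h^2}2(|I|tR-\Lambda)\pm n^{3/2}\sqrt{\ln n}\,\big]$.
\end{claim}
\begin{claimproof}
Fix a colour-preserving bijection $\phi$. Label each vertex of $H$ with the coordinatewise product of its own vector and that of its preimage. Take vertices of $H$ over $i$ and $(a,r)$ with labels $x_i$ and $y$. Their preimages have the same colours, and thus the same $\alpha$ and $\beta$. So the probability, over the coins, that the pair is mismatched is $\frac12(1-S\,(x_i)_\alpha y_\beta)$.

To sum this over all pairs, choose a uniformly random vertex over every node. The expected cost of $\phi$ is then $\frac{h^2}2(|I|tR-\Lambda_\phi)$, where $\Lambda_\phi$ is the mean, over this choice, of the sum of \eqref{eq:bilinear} over all $(a,r)$. Hence $\Lambda_\phi\le\Lambda$. Conversely, we can prescribe one label for each node: keep all vertices over their nodes and multiply their vectors by the prescribed label. Choosing an optimal $x$ and the best signs $y_b$ gives $\Lambda_\phi=\Lambda$.

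By Hoeffding's inequality, $\cost(\phi)$ deviates from its expectation by more than $n^{3/2}\sqrt{\ln n}$ with probability at most $2n^{-2n}$. Take a union bound over all $\phi$.
\end{claimproof}

By \eqref{eq:gap}, the values of $h^2\Lambda/2$ in the two cases are separated by an explicit interval of length $\Omega(h^2Rt^2\sqrt s)=\Omega(n^2/\sqrt s)$. As $n\ge s^2$, the error $n^{3/2}\sqrt{\ln n}$ is an arbitrarily small fraction of this length when $s_0$ is large. This determines $\theta$.

Finally, remove the colours by Lemma~\ref{lem:colours}, which multiplies $n$ by a constant. Vertices of $G$ with the same colour and the same vector are twins. So $G^+$ has $2^tt^{O(1)}$ twin classes, and $\VC(G^+)\le2t$ when $t_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a formula as in Lemma~\ref{lem:nae} with $m$ large. If $\eps\le c_1/\sqrt s$, we can decide it by solving $\eps$-GED on the graphs of Lemma~\ref{lem:reduction} and comparing the cost with $\theta$.

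For the first part, put $s\coloneqq\lfloor c_1^2/\eps^2\rfloor$, which is at least $s_0$ for small $\eps_0$, and $t\coloneqq\lceil\sqrt{2m/s}\,\rceil$. For large $m$ we have $\log n\le2t$, so both graphs have VC dimension at most $d\coloneqq2t$. For the second part, put $t\coloneqq\lfloor d/2\rfloor$, $s\coloneqq\lceil2m/t^2\rceil$ and $\eps\coloneqq c_1/\lceil\sqrt s\,\rceil$.

In both cases $st^2/8\le m\le st^2/2$ and $n=2^{o(m)}$, and $d^2/\eps^2\le C'm$ for an absolute constant $C'$. Each of the three running times is therefore at most $2^{cC'm+o(m)}$. For $c<c_0/C'$ this contradicts Lemma~\ref{lem:nae}.
\end{proof}

\begin{remark}
The PCP theorem of \cite{Dinur07} creates a constant gap while increasing the size of a formula by a polylogarithmic factor. So randomised ETH already implies that, for some fixed $\eps>0$ and every $\mu>0$, $\eps$-GED cannot be solved in time $n^{O((\log n)^{1-\mu})}$.
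\end{remark}

\subsection{Optimality for Fixed Dimension}

To keep the shatter function of $H$ small, we use sparse projections. Their signs are moved into $G$, which will have a constant number of twin classes.

\begin{proof}[Proof of Theorem~\ref{thm:fine-lower}]
Fix $d$, and take a formula as in Lemma~\ref{lem:nae} with $m$ large. Split it into $k\coloneqq3\Delta$ layers of variable-disjoint clauses, and pad each layer to $m$ clauses using fresh variables. Then take six disjoint copies of the formula, two for each cyclic rotation of the positions within the clauses. Each layer now has $M\coloneqq6m$ clauses.

Colour each variable by recording, for every layer, whether it occurs there, and if so in which position and with which sign. There are $O(1)$ colours, and all classes have even size. Call $x$ \emph{balanced} if it sums to zero on each class. A \emph{kind} is a pair $\nu=(a,j)\in[k]\times\mathbb Z_3$; there are $\tau\coloneqq3k$ kinds. Let $z_\nu(x)$ list the $M$ values $(\ell_j-\ell_{j+1})/2$ for the clauses in layer $a$. The variables that occur in a given layer, position and sign form a union of colour classes. Hence
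\begin{equation}\label{eq:balanced}
\ip{\mathbf1}{z_\nu(x)}=0\qquad\text{for balanced }x.
\end{equation}
In a yes-instance, use a satisfying assignment on one copy of each rotation and its negation on the other. The result is balanced and has $\|z_\nu(x)\|_2^2=2M/3$ for all $\nu$. In a no-instance, the average of $\|z_\nu(x)\|_2^2$ over $\nu$ is at most $(1-\gamma/k)2M/3$ for every assignment.

Let $p$ be the power of two with $\frac12M^{-1/d}<p\le M^{-1/d}$. Independently for each kind, draw $R=\Theta(M)$ vectors as in Lemma~\ref{lem:projection}, with $\eta$ small compared with $\gamma/k$. We index them by \emph{tests} $T$, and write $\xi^T$ for the vector and $\nu(T)$ for its kind. Put
\[\Lambda\coloneqq\max_{x\text{ balanced}}\ \sum_T|\ip{\xi^T}{z_{\nu(T)}(x)}| .\]
By \eqref{eq:balanced}, Lemma~\ref{lem:projection} and concavity, with probability $1-o(1)$ the values of $\Lambda$ in the two cases lie on opposite sides of an explicit interval of length $\Omega(R\sqrt{pM})$. The maximum is unchanged if $x$ ranges over balanced vectors with entries in $[-1,1]$. Indeed, the objective is convex, and the vertices of this polytope are $\pm1$-vectors because the classes have even size.

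Let $H_0$ be the following bipartite graph on the variables and the tests. A test $T$ of kind $(a,j)$ \emph{selects} the clauses of layer $a$ at which $\xi^T$ is $1$, and it is adjacent to their variables in positions $j$ and $j+1$. Colour the tests by their kinds, and add $R$ isolated vertices to each of these $\tau$ colours. Obtain $H$ by replacing each vertex with $h\coloneqq M^2$ twins. Its order is $n=\Theta(hM)$.

The graph $G$ has the same colour classes. Label half of each class with $+1$ and the other half with $-1$. For a colour $f$ of variables and a kind $\nu=(a,j)$, let $\sigma(f,\nu)\in\{0,\pm1\}$ be the coefficient of a variable of colour $f$ in the expression $\ell_j-\ell_{j+1}$ of its clause in layer $a$, or $0$ if it has no such clause. Join a vertex of colour $f$ and label $u$ to a vertex of colour $\nu$ and label $w$ if and only if $\sigma(f,\nu)uw=1$.

A colour-preserving bijection transfers the labels to $H$, and every labelling of $H$ that is balanced on each colour class arises in this way. Let $x$ and $(y_T)$ be the average labels of the copies of the variables and of the tests. Since $\sigma\ne0$ on the edges of $H$, the cost of the bijection is
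\[|E(G)|-\sum_{\text{edges of }H}\sigma uw=|E(G)|-2h^2\sum_Ty_T\ip{\xi^T}{z_{\nu(T)}(x)} .\]
The vector $x$ is balanced, while the isolated vertices allow every choice of signs $y_T$. So $\ged(G,H)=|E(G)|-2h^2\Lambda$, and the gap between the two cases is $\Omega(n^2\sqrt{p/M})$. After removing the colours by Lemma~\ref{lem:colours}, we can therefore decide the formula by solving $\eps$-GED with
\[\eps=\Theta\big(M^{-(d+1)/(2d)}\big).\]
Here $\eps^{-2d/(d+1)}=\Theta(m)$ and $n=\Theta(m^3)\ge\eps^{-3}$. An algorithm as in the theorem would thus contradict Lemma~\ref{lem:nae} for small $c$. It remains to bound the traces.

\begin{claim}
With probability $1-o(1)$, the graph $H_0$ is $(O_d(1),d)$-bounded and $\VC(H_0)<d+k_1$ for an absolute constant $k_1$.
\end{claim}
\begin{claimproof}
Let $U$ be a set of $u$ vertices. The \emph{load} of a variable is its number of neighbours in $U$. The load of a test of kind $(a,j)$ is the number of clauses that it selects and that have a variable of $U$ in position $j$ or $j+1$. Call a vertex \emph{heavy} if its load exceeds $d$. The vertices that are not heavy have $O(u^d)$ distinct traces on $U$.

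Each load is a sum of at most $u$ independent bits of mean $p$. So a vertex is heavy with probability at most $(pu)^{d+1}$. Divide the vertices into $g=O(1)$ groups within which the loads are independent: one group for the tests, and groups of variables no two of which share a clause. Let $CM$ bound the order of $H_0$. As $Mp^d\le1$, the probability that some $U$ of size $u$ has $b$ heavy vertices in one group is at most
\begin{equation}\label{eq:heavy}
g\,(CM)^u\Big(\frac{eCM(pu)^{d+1}}b\Big)^b\le g\,(CM)^u\Big(\frac{eCp\,u^{d+1}}b\Big)^b .
\end{equation}

For $u\le1/p$ take $b=b_0u^d$ with an integer $b_0\ge\max\{e^2C,3d\}$. In this range $(pu/e)^u\le p$, so the last factor is at most $(pu/e)^{b_0u^2}\le p^{b_0u}\le M^{-3u}$. Thus the sum of \eqref{eq:heavy} over these $u$ is $o(1)$. For $u>1/p$ the whole graph has at most $Cu^d$ vertices. This proves the first assertion.

Now let $u=d+k_1$ and $b=du+1$. Then \eqref{eq:heavy} is $O_d(p)=o(1)$, so we may assume that each $U$ of size $u$ has at most $gdu$ heavy vertices. Suppose that $U$ is shattered. It lies in a neighbourhood, so it consists only of tests or only of variables. We exhibit $\binom{u-2\tau}3$ subsets of $U$ that can only be traces of heavy vertices. This number exceeds $gu^2\ge gdu$ when $k_1$ is large, which is a contradiction.

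If $U$ consists of tests, take the subsets of size $u-3$. Otherwise, call two variables of $U$ a \emph{pair of kind $(a,j)$} if they occupy positions $j$ and $j+1$ of a clause in layer $a$. Pairs of one kind are disjoint, and no test of that kind separates them. Call a kind \emph{rich} if it has at least $2\tau$ pairs. Greedily choose disjoint pairs, one for each rich kind. Delete from $U$ a fixed element of each chosen pair, and any three elements outside the chosen pairs. The remaining set has size at least $u-\tau-3$, and a test with this trace is not of a rich kind. Its load is therefore at least $u-3\tau-3>d$.
\end{claimproof}

Replacing vertices by twins preserves both bounds of the claim. Lemma~\ref{lem:colours} then adds $k_2=O(1)$ twin classes. The trace of an old vertex is determined by its colour and its old trace, so the bound on the number of traces grows by a constant factor. A shattered set contains at most $k_2$ new vertices. Among any $k_2$ of its old vertices, some subset is not the trace of a new vertex, because $2^{k_2}>k_2$. So the remaining old vertices are shattered in $H$, and $\VC(H^+)\le\VC(H)+2k_2$. Finally, $G^+$ has $O(1)$ twin classes and thus satisfies both bounds as well.
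\end{proof}

\subsection{Quadratic Assignment Problems}\label{sec:qap}

A $0$-$1$-valued QAP asks for a permutation $\phi$ of $[n]$ that minimises $\sum_{v,w}c(v,\phi(v),w,\phi(w))$, where $c$ takes values in $\{0,1\}$. Its VC dimension in the sense of \cite{DGNN} is that of the sets $\{(w,w')\mid c(v,v',w,w')=1\}$ for $v,v'\in[n]$.

\begin{theorem}
There is a constant $d$ such that, unless $\mathrm{FPT}=\mathrm{W}[1]$, the optimum of $0$-$1$-valued QAPs of VC dimension at most $d$ cannot be approximated within $\eps n^2$ in deterministic time $f(\eps)n^{O(1)}$ for any computable $f$.
\end{theorem}
\begin{proof}
We reduce from the W[1]-hard problem Multicoloured Clique \cite{Cygan}. Let $V_1,\dots,V_k$ be the vertex classes and $E_{ij}$ the edge sets between them, all nonempty. Call these $q=k+\binom k2$ sets \emph{nodes}. Let $N$ be the largest size of a node, and fix a surjection $\lambda_\nu\colon\mathbb Z_N\to\nu$ for each node $\nu$. The domain consists of the $n=qN$ elements $(\nu,x)$ with $x\in\mathbb Z_N$. A pair $((\nu,x),(\nu',x'))$ is \emph{legal} if $\nu=\nu'$, and it then \emph{picks} $\lambda_\nu(x'-x)$. Two pairs have coefficient $1$ if one of them is illegal, or if they pick a vertex in some $V_i$ and an edge in some $E_{ij}$ that are not incident. All other coefficients are $0$.

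A clique gives a permutation of cost $0$, using one translation for each node. If there is no clique, then for every permutation, any choice of one element from each node contains two (possibly equal) elements that contribute $1$. Averaging over these choices shows that the cost is at least $N^2=n^2/q^2$. So $\eps=1/(3q^2)$ suffices.

The relation $c=1$ is a fixed Boolean combination of four relations: the first pair is illegal, the second pair is illegal, the nodes are some $V_i$ and $E_{ij}$, and the picked objects are incident. Each has VC dimension at most $2$, since the last two are $C_4$-free graphs up to twins. By the Sauer--Shelah lemma there are $O(u^8)$ traces on $u$ points, so the VC dimension is bounded by a constant.
\end{proof}

\section{Concluding Remarks}

Under Gap-ETH, the complexity of $\eps$-GED with one graph of VC dimension $d\ge d_0$ is $2^{\Theta(d^2/\eps^2)}n^{O(1)}$, and on arbitrary graphs it is $n^{\Theta(\eps^{-2}\log n)}$ for every small fixed $\eps$.

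When both graphs are restricted and $d$ is fixed, some gaps remain. The exponents in Theorems~\ref{thm:fine} and~\ref{thm:fine-lower} differ by a factor $\log^5(1/\eps)$, and Theorem~\ref{thm:fine} does not cover $n<1600\,\eps^{-2}$. Also, the power of $1/\eps$ is determined exactly only in terms of the shatter function. For VC dimension $d\ge k_0+2$, our results place it between $2-\frac2{d+1-k_0}$ and $2-\frac2{d+1}$. We have not considered edge-weighted graphs.

The yes-instances of our reductions are not isomorphic pairs. So the question from \cite{DGNN} whether $\eps$-GI can be solved in polynomial time on all graphs is still open. By Theorem~\ref{thm:lower}, under Gap-ETH such an algorithm could not work by solving $\eps$-GED on all inputs.

\appendix
\section{Rounding fractional assignments}\label{app:rounding}

Following \cite{AFK}, we merge matchings in pairs after cutting long alternating cycles. Locality makes the cuts cheaper. We also let the permitted cycle length depend on the round, which avoids logarithmic losses.

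\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
We describe a randomised procedure first. Write $X$ as a convex combination of at most $n^2$ permutation matrices. Let $T$ be the power of two in $[n,2n)$, and draw $T$ bijections independently from this distribution. The average $Y$ of their matrices satisfies
\[\E\,Q(Y)\ge(1-1/T)\,Q(X)\ge Q(X)-1/n .\]
We now halve the number $T$ of bijections repeatedly until one is left. Throughout, every bijection maps each vertex into its own component of the support of $X$.

Let $Y$ be the current average and $\ell\coloneqq\lceil\sqrt{\delta Tn}\,\rceil$. Group the bijections into pairs $(\phi,\phi')$. Cut each cycle of $\phi^{-1}\phi'$ of length $L>\ell$ into $\lceil L/\ell\rceil\le2L/\ell$ arcs of at most $\ell$ vertices, and close each arc to a cycle. Let $\sigma$ be the resulting permutation, and replace $\phi'$ by $\phi''\coloneqq\phi\sigma$. This changes the preimages of at most $2n/\ell$ vertices of $H$, each within its component.

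Let $Y'$ be the average after this has been done for all pairs. Then $Y'-Y$ is a sum of at most $Tn/\ell$ matrices $\frac1T(e_w-e_v)e_{v'}^\top$ with $\rho(v,w)\le\delta$, where $e_v$ denotes a unit vector. The matrix $Z\coloneqq(Y+Y')/2$ is doubly stochastic, so $ZB$ has entries in $[0,1]$. Hence $|F_Z(w,v')-F_Z(v,v')|\le\rho(v,w)$, and
\[|Q(Y')-Q(Y)|=\tfrac2n\,|\ip{Y'-Y}{F_Z}|\le2\delta/\ell .\]

Next, merge each pair into one bijection: on each cycle $c$ of $\sigma$, use either $\phi$ or $\phi''$, as decided by an independent fair coin. The average of the $T/2$ new matrices is $Y''=Y'+\sum_c\pm D_c$ with independent uniform signs. Here $c$ ranges over the cycles of all pairs, and $D_c$ is the restriction of $(P_\phi-P_{\phi''})/T$ to the rows in $c$. The absolute values of the entries of $D_c$ sum to at most $2|c|/T$. Since $|c|\le\ell$ and $\sum_c|c|=Tn/2$,
\[\E\,Q(Y'')=Q(Y')+\sum_cQ(D_c)\ge Q(Y')-\sum_c\frac{4|c|^2}{T^2n^2}\ge Q(Y')-\frac{2\ell}{Tn}.\]

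The expected loss in this round is thus at most $4\sqrt{\delta/(Tn)}+2/(Tn)$. Summing over $T=2,4,8,\dots$ and adding the initial loss of $1/n$ gives at most $10\sqrt{\delta/n}+3/n$.

Both the initial sampling and each merging round consist of independent choices from explicit distributions of polynomial support. As $Q$ is quadratic, its conditional expectations within each of these stages can be computed in polynomial time. The method of conditional expectations therefore makes the procedure deterministic.
\end{proof}

\end{document}
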